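\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Det}{{\det}_\Gamma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tors}{\operatorname{tors}}

\begin{document}

\title[Determinant approximation for the Heisenberg group]{Determinant approximation, periodic points and torsion growth for the discrete Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of a principal algebraic $\ZZ^d$-action, when finite, is the upper growth rate of its periodic components. We prove the same formula for the discrete Heisenberg group, with no expansiveness assumption. The formula comes from an approximation theorem for Fuglede--Kadison determinants, valid for all integral matrices along explicit residual chains. Approximation fails for the congruence subgroups of prime level $q$, but we show that it holds for almost all of their $q^2$ central twists. Along the same subgroups, the alternating growth rate of homological torsion of an $L^2$-acyclic complex equals its $L^2$-torsion.
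\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a residually finite group and let $f$ be a matrix over $\ZZ\Gamma$. For a normal subgroup $\Lambda$ of finite index, $f$ induces an integer matrix $f_\Lambda$ through the regular representation of $\Gamma/\Lambda$. Write $\det' f_\Lambda$ for the product of its nonzero singular values. Its counterpart on $\Gamma$ is the Fuglede--Kadison determinant, given by
$$\log\Det f=\int_{(0,\infty)}\log\sigma\,d\nu_f(\sigma),$$
where $\nu_f$ is the spectral measure of $|f|$ for the von Neumann trace. We write $\Lambda\to\infty$ if every nontrivial element eventually lies outside $\Lambda$. The {\em determinant approximation problem} of L\"uck \cite{luck02,luck16} asks whether
\begin{equation}\label{approx}
\frac{\log\det' f_\Lambda}{[\Gamma:\Lambda]}\longrightarrow\log\Det f .
\end{equation}
One always has
\begin{equation}\label{upper}
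\limsup_{\Lambda\to\infty}\frac{\log\det' f_\Lambda}{[\Gamma:\Lambda]}\le\log\Det f,
\end{equation}
see \cite{luck16}. The difficulty lies in the lower bound, which a few very small singular values can destroy.

\smallskip
The problem has a dynamical form. An $n\times n$ matrix $f$ defines an action $\alpha_f$ of $\Gamma$ on the Pontryagin dual of $(\ZZ\Gamma)^n/(\ZZ\Gamma)^nf$. The action is called principal if $n=1$. If $\Gamma$ is amenable and $f$ is injective on $\ell^2(\Gamma)^n$, then its entropy is
\begin{equation}\label{entropy}
h(\alpha_f)=\log\Det f
\end{equation}
by a theorem of Li and Thom \cite{lithom}. Let $P_\Lambda(f)$ be the number of connected components of the group of $\Lambda$-fixed points. For $\Gamma=\ZZ^d$ it is known that
\begin{equation}\label{periodic}
\limsup_{\Lambda\to\infty}\frac{\log P_\Lambda(f)}{[\Gamma:\Lambda]}=h(\alpha_f),
\end{equation}
see \cite[Theorem 21.1]{schmidt} and \cite{le}. Convergence in the abelian case is a Diophantine question. It is proved in \cite{lsv} for atoral polynomials and in \cite{dimitrov} for the subgroups $N\ZZ^d$; see also \cite{habegger}. For noncommutative amenable groups, Deninger and Schmidt \cite{ds} obtained convergence for expansive principal actions. In that case $f$ is invertible and small singular values do not occur.

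\smallskip
This paper concerns the discrete Heisenberg group
$$\Gamma=\langle x,y,z:\ yx=zxy,\ zx=xz,\ zy=yz\rangle .$$
The relation between entropy and periodic components for its nonexpansive principal actions is one of the problems left open in the survey of Lind and Schmidt \cite{ls}. In Theorem \ref{periodic.thm} we prove \eqref{periodic} for every injective square matrix over $\ZZ\Gamma$, and in particular for every nonzero $f\in\ZZ\Gamma$.

The choice of subgroups matters here. Boschheidgen \cite{bosch} found that limit eigenvalue distributions over $\Gamma$ depend on the residual chain. The same cancellation makes \eqref{approx} fail for congruence subgroups. We recall this in Example \ref{failure.ex}, for which we claim no novelty. Consider the normal subgroups
$$\Lambda(q,r;i,j)=\langle x^{qr}z^{-i},\ y^{qr}z^{-j},\ z^q\rangle,\qquad q,r\ge1,\quad i,j\in\ZZ/q\ZZ,$$
which have index $q^3r^2$. We let $q\to\infty$ in one of two regimes:
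\begin{itemize}
\item[(I)] $i=j=0$ and $\operatorname{lcm}(q,r)/r^2\to0$;
\item[(II)] $r$ is arbitrary, and $(i,j)$ is uniformly random.
\end{itemize}
In Theorem \ref{main.thm} we show that in both regimes
\begin{equation}\label{main.eq}
\EE\,\Big|\frac{\log\det' f_\Lambda}{[\Gamma:\Lambda]}-\log\Det f\Big|\longrightarrow0
\end{equation}
for {\bf every} matrix $f$ over $\ZZ\Gamma$. There is no randomness in regime (I). Thus \eqref{approx} holds for all $f$ along the residual chain $\langle x^{4^k},y^{4^k},z^{2^k}\rangle$, $k\ge1$. We know of no earlier chain with this property in a finitely generated group that is not virtually abelian. Regime (II) with $r=1$ shows that the congruence subgroup $\Lambda(q,1;0,0)$ is an exception among its $q^2$ twists. We do not decide what happens for $i=j=0$ when $r$ tends to infinity too slowly for (I), and we do not treat other nilpotent groups.

Determinants of boundary maps govern the torsion in homology. In Theorem \ref{torsion.thm} we deduce that, in both regimes, the alternating growth rate of homological torsion of an $L^2$-acyclic complex is its $L^2$-torsion. See \cite{le} for abelian coverings.

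\smallskip
The proof has an analytic step and an arithmetic step. The analytic step passes from $\Gamma$ to $\Gamma/\langle z^q\rangle$. It is a determinant version of the continuity of Lyapunov exponents at irrational frequencies, due to Bourgain and Jitomirskaya \cite{bj} and to Avila, Jitomirskaya and Sadel \cite{ajs}. As in \cite{ajs} we complexify the phase, but we then argue directly with singular values. A commutator bound gains a factor $N^{-1}$ under truncation to bandwidth $N$, while a comparison of two norms at that bandwidth loses only $N^{3/4}$. A balance of this kind is used for $\ell^p$-stability of matrices by Shin and Sun \cite{ss}, following Sj\"ostrand \cite{sjostrand}. We iterate it by De Giorgi's method.

The arithmetic step passes to finite quotients. It uses linear forms in logarithms, a uniform bound for torsion points on curves, and a divided difference argument in the style of Bombieri and Pila \cite{bp}.

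\smallskip
Section \ref{prelim.sec} describes the finite quotients and collects the tools that we quote. Section \ref{rational.sec} contains the analytic step. Section \ref{approx.sec} contains the arithmetic step and the proof of \eqref{main.eq}. Periodic components and torsion are treated in Section \ref{periodic.sec}.

\smallskip
Notation: $\TT$ is the unit circle, $e(\theta)=e^{2\pi i\theta}$, $\mu_N$ is the group of $N$-th roots of unity, and $\mu_N^*$ is the set of primitive ones. For a Laurent polynomial $P$, $\|P\|$ is the largest modulus of a coefficient. The letter $C$ denotes constants that may depend on $f$ and may change from line to line.

\section{Preliminaries on finite quotients}\label{prelim.sec}

In this section, we express $\det' f_\Lambda$ through values of polynomials of bounded degree at roots of unity.

For $\zeta\in\mu_d^*$, define matrices on $\CC^{\ZZ/d\ZZ}$ by $Se_n=e_{n+1}$ and $Te_n=\zeta^ne_n$. For $u,v\ne0$, the assignment
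$$x\mapsto uS,\qquad y\mapsto vT,\qquad z\mapsto\zeta$$
is an irreducible representation of $\Gamma$. Conjugation by $T$ or $S^{-1}$ multiplies $u$ or $v$ by $\zeta$. So the representation is determined up to unitary equivalence by
$$\omega=(\zeta,X,Y)=(\zeta,u^d,v^d),$$
and we denote it by $\pi_\omega$. For a matrix $f$ over $\ZZ\Gamma$ and $X,Y\in\TT$, put
$$\ell_f(\omega)=d^{-1}\log{\det}'\pi_\omega(f).$$

The representation $\pi_\omega$ is trivial on $\Lambda=\Lambda(q,r;i,j)$ exactly when $\zeta\in\mu_q$, $X^{qr/d}=\zeta^i$ and $Y^{qr/d}=\zeta^j$. The squares of the dimensions of these representations add up to $q^3r^2$. Hence, under the Plancherel measure of $\Gamma/\Lambda$, the root $\zeta$ is uniform in $\mu_q$ and $(X,Y)$ is a uniform solution of the last two equations. Averaging also over $(i,j)$ in regime (II), we get
\begin{equation}\label{plancherel}
\EE\,\frac{\log\det' f_\Lambda}{[\Gamma:\Lambda]}
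=\frac1q\sum_{d\mid q}\ \sum_{\zeta\in\mu_d^*}\ \frac1{N_d^2}\sum_{X,Y\in\mu_{N_d}}\ell_f(\zeta,X,Y),
\end{equation}
where $N_d=qr/d$ in regime (I) and $N_d=qr$ in regime (II). The ratio $\operatorname{lcm}(d,N_d)/N_d^2$ is at most $\operatorname{lcm}(q,r)/r^2$ in the first regime and at most $1/q$ in the second. Therefore
\begin{equation}\label{lcm}
\max_{d\mid q}\ \operatorname{lcm}(d,N_d)/N_d^2\longrightarrow0 .
\end{equation}

Small Galois-stable sets can be removed from the sum \eqref{plancherel}.

\begin{lem}\label{galois.lem}
We have $\ell_f\le C$. If $E$ is a finite Galois-stable set of triples of roots of unity, then $0\le\sum_{\omega\in E}\ell_f(\omega)\le C\,\#E$.
\end{lem}

\begin{proof}
The upper bound holds because $\|\pi_\omega(f)\|\le C$. Up to sign, $(\det'\pi_\omega(f))^2$ is the lowest nonzero coefficient of the characteristic polynomial of $\pi_\omega(f^*f)$. This is an algebraic integer which depends Galois-equivariantly on $\omega$. Its product over $E$ is a nonzero integer.
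\end{proof}

Now let $f$ be a nonzero element of $\ZZ\Gamma$, say
$$f=\sum_{|k|,|l|\le m}f_{kl}(z)x^ky^l,\qquad m\ge1 .$$
Then $\det\pi_\omega(f)=D_\zeta(X,Y)$ is a Laurent polynomial with exponents in $[-m,m]^2$. Let $x^{k_0}g(y,z)$ be the part of $f$ of highest degree in $x$. The coefficient of $X^{k_0}$ in $D_\zeta$ is
\begin{equation}\label{edge}
\pm\prod_{v^d=Y}g(v,\zeta).
\end{equation}
If $c(z)$ denotes the leading coefficient of $g$ in $y$, it follows that
\begin{equation}\label{size}
|c(\zeta)|^d\le\|D_\zeta\|\le C^d .
\end{equation}

\begin{lem}\label{poly.lem}
Let $P\ne0$ be a Laurent polynomial in $b\in\{1,2\}$ variables. The following statements hold with $C$ depending only on a bound for its exponents.
\begin{itemize}
\item[(i)] The function $\log(|P|/\|P\|)$ has norm at most $C$ in $L^2(\TT^b)$.
\item[(ii)] After deleting at most $CN^{b-1}$ points from a coset of $\mu_N^b$ in $\TT^b$, the sum of $\log^+(\|P\|/|P|)$ over the remaining points is at most $CN^b$. In particular, $P$ has at most $CN^{b-1}$ zeros in the coset.
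\end{itemize}
\end{lem}

\begin{proof}
For $b=1$ and $X\in\TT$, factorization gives
$$C^{-1}\prod_\alpha\min(1,|X-\alpha|)\le|P(X)|/\|P\|\le C,$$
where $\alpha$ runs over the nonzero roots. This proves (i). The $k$-th nearest point of the coset to $\alpha$ is at distance at least $(k-1)/(CN)$ from it. Deleting the nearest point to each root proves (ii). For $b=2$, expand $P$ in powers of $X$. Apply the one-variable statements first in $Y$, to a coefficient of largest norm, and then in $X$.
\end{proof}

We quote two results from number theory. The first follows from the theorem of Baker and W\"ustholz \cite{bw}, applied to $\log\alpha$ and $\log(-1)$. If $\alpha$ is algebraic of degree at most $\delta$ and absolute logarithmic height at most $H$, then
\begin{equation}\label{baker}
|v-\alpha|\ge\exp(-C_H\,\delta^5\log M)\quad\text{for all }M\ge2\text{ and }v\in\mu_M\setminus\{\alpha\}.
\end{equation}
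The second is due to Beukers and Smyth \cite{bs}. A nonzero complex Laurent polynomial in two variables, with Newton polygon of area $A$, either vanishes at no more than $22A$ pairs of roots of unity, or has a factor $X^aY^b-\xi$ with $\xi$ a root of unity. Dividing out such factors gives the form that we use.

\begin{prop}\label{bs.prop}
The pairs of roots of unity at which a nonzero Laurent polynomial vanishes lie in the union of at most $C$ points and at most $C$ curves $X^aY^b=\xi$. Here $\xi$ is a root of unity, $\gcd(a,b)=1$, $|a|,|b|\le C$, and $C$ depends only on a bound for the exponents of the polynomial.
\end{prop}

\section{Determinants at rational frequencies}\label{rational.sec}

In this section, $f$ is a nonzero element of $\ZZ\Gamma$. For $\zeta\in\mu_d^*$ with $c(\zeta)\ne0$, define
$$L(\zeta)=\frac1d\int_{\TT^2}\log|D_\zeta| ,$$
where $\TT^2$ carries its Haar probability measure. By Lemma \ref{poly.lem} and \eqref{size},
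\begin{equation}\label{Lbounds}
\big|dL(\zeta)-\log\|D_\zeta\|\big|\le C,\qquad \log|c(\zeta)|-C\le L(\zeta)\le C .
\end{equation}

\begin{thm}\label{rational.thm}
The element $f$ is injective on $\ell^2(\Gamma)$, the number $\log\Det f$ is finite, and
$$\lim_{q\to\infty}\ \frac1q\sum_{\zeta\in\mu_q,\ c(\zeta)\ne0}L(\zeta)=\log\Det f .$$
\end{thm}

For the proof, fix $\zeta\in\mu_d^*$. Let $\mathcal A_\zeta$ be the $C^*$-algebra of matrix functions of $\phi\in(\RR/2\pi\ZZ)^2$ generated by $U=e^{i\phi_1}S$ and $V=e^{i\phi_2}T$. Let $\tau$ be the mean over $\phi$ of the normalized matrix trace, and put $\|a\|_p=\tau(|a|^p)^{1/p}$. The monomials $U^kV^l$ form an orthonormal basis for the norm $\|\cdot\|_2$. For $a=\sum a_{kl}U^kV^l$ put
$$\mathcal E(a)=\|\partial_{\phi_1}a\|_2^2+\|\partial_{\phi_2}a\|_2^2=\sum_{k,l}(k^2+l^2)|a_{kl}|^2 .$$
When $a$ is viewed as a matrix on $\ZZ^2$, the two derivatives are, up to a factor $i$, its commutators with the position operators. We say that $a$ has {\em bandwidth} $N$ if $a_{kl}=0$ for $\max(|k|,|l|)>N$.

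The Cauchy--Schwarz inequality gives $\|a\|^2\le CN^2\|a\|_2^2$ at bandwidth $N\ge1$. For most $\zeta$ the exponent can be lowered.

\begin{lem}\label{band.lem}
There are numbers $K_q(\zeta)\ge1$, whose mean over $\zeta\in\mu_q$ is bounded by an absolute constant, such that
$$\|a\|^2\le K_q(\zeta)\,N^{3/2}\|a\|_2^2$$
whenever $a\in\mathcal A_\zeta$ has bandwidth $N$ and $1\le N\le q^{4/3}$.
\end{lem}

\begin{proof}
It suffices to treat powers of two $N\le2q^{4/3}$. Write $\zeta=e(\theta)$ and $a=\sum_{|k|\le N}a_k(V)U^k$. For fixed $\phi_2$, the matrices $a(\phi_1,\phi_2)$ are the Floquet fibres of the periodic band matrix on $\ell^2(\ZZ)$ whose $(n,n-k)$ entry is $a_k(e^{i\phi_2}\zeta^n)$. Split the rows of that matrix into blocks of length $N$. Each column meets at most three blocks, so
$$\|a\|^2\le3\sup_{v\in\TT}\ \sum_{|k|\le N}\ \sum_{n=1}^N|a_k(v\zeta^n)|^2 .$$
Let $n_\theta(N)$ count the integers $|n|\le N$ with $\operatorname{dist}(n\theta,\ZZ)\le1/N$. Divide $\TT$ into $N$ equal arcs $I$. Each contains at most $n_\theta(N)$ of the points $v\zeta^n$, counted with multiplicity. Moreover,
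$$\sum_I\sup_I|a_k|^2\le N\|a_k\|_2^2+C\|a_k\|_2\|a_k'\|_2\le CN\|a_k\|_2^2 .$$
Hence $\|a\|^2\le CN\,n_\theta(N)\|a\|_2^2$.

For uniform $\zeta\in\mu_q$, the probability that $\operatorname{dist}(n\theta,\ZZ)\le1/N$ is at most $2/N+\gcd(n,q)/q$. Also $\sum_{n=1}^N\gcd(n,q)\le N\sigma_0(q)$, where $\sigma_0(q)\le Cq^{1/9}$ is the number of divisors of $q$. So the mean of $n_\theta(N)$ is at most $5+CNq^{-8/9}\le CN^{1/3}$. We may therefore take
$$K_q(\zeta)=C\sum_N N^{-1/2}n_\theta(N),$$
where the sum runs over the powers of two under consideration.
\end{proof}

Next we complexify the phases. For $t\in\RR^2$ and $s\ge0$, let $f_t\in\mathcal A_\zeta$ be the image of $f$ under $x\mapsto e^{t_1}U$, $y\mapsto e^{t_2}V$, $z\mapsto\zeta$. Define
$$F_\zeta(s,t)=\tfrac12\tau\log(f_t^*f_t+e^{-2s}),\qquad B_{s,t}=e^{-2s}(f_t^*f_t+e^{-2s})^{-1}.$$
Let $F_\zeta(\infty,t)$ be the decreasing limit as $s\to\infty$, so that $F_\zeta(\infty,0)=L(\zeta)$.

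\begin{lem}\label{comm.lem}
The function $F_\zeta(s,t)$ is $m$-Lipschitz in each of $t_1$ and $t_2$. For all $s\ge0$ and $\rho>0$, there is $t\in[0,\rho]^2$ with
\begin{equation}\label{energy}
\mathcal E(B_{s,t})\le8m/\rho .
\end{equation}
\end{lem}

\begin{proof}
Fix $k\in\{1,2\}$. The matrix $A=f_t(\phi)$ is holomorphic in $w=t_k+i\phi_k$. Put $\epsilon=e^{-s}$, $H=A^*A+\epsilon^2$, $\widetilde H=AA^*+\epsilon^2$ and
$$R=\epsilon\,\widetilde H^{-1/2}(\partial_wA)H^{-1/2}.$$
From $1-AH^{-1}A^*=\epsilon^2\widetilde H^{-1}$ and $H^{-1}A^*=A^*\widetilde H^{-1}$ we obtain
$$\partial_w\partial_{\bar w}\log\det H=\operatorname{tr}R^*R,\qquad
\partial_wB_{s,t}=-(A^*\widetilde H^{-1/2})\,R\,(\epsilon H^{-1/2}).$$
Both factors in parentheses are contractions, and $\partial_{\phi_k}=i(\partial_w-\partial_{\bar w})$. Averaging over $\phi$ therefore gives
\begin{equation}\label{curv}
\|\partial_{\phi_k}B_{s,t}\|_2^2\le4\|R\|_2^2=2\,\partial_{t_k}^2F_\zeta(s,t).
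\end{equation}
In particular $F_\zeta$ is convex in $t_k$. When the other variables are fixed, it is at most $m|t_k|+O(1)$. Hence $|\partial_{t_k}F_\zeta|\le m$. The mean of $\partial_{t_k}^2F_\zeta$ over $[0,\rho]^2$ is thus at most $2m/\rho$, and \eqref{energy} follows from \eqref{curv}.
\end{proof}

Together, the two lemmas control the small singular values.

\begin{lem}\label{small.lem}
Let $K\ge1$ and $0<\rho\le1$. There are $s_0=s_0(f,K,\rho)$ and $C_K=C(f,K)$ with the following property. If $s\ge s_0$, and $\zeta\in\mu_q$ satisfies $K_q(\zeta)\le K$ and $|c(\zeta)|\ge1/K$, then
$$0\le F_\zeta(2s,0)-L(\zeta)\le4m\rho+e^{-2s}+C_Kq^{-1/2}.$$
\end{lem}

\begin{proof}
Choose $t$ as in \eqref{energy} and write $B=B_{s,t}$. By Lemma \ref{poly.lem}(i) and \eqref{size},
\begin{equation}\label{logL2}
\big\|\,d^{-1}\log|\det f_t(\phi)|\,\big\|_{L^2(d\phi)}\le C_K .
\end{equation}
The quantity $\tau(B_{s,t})=-\partial_sF_\zeta(s,t)$ decreases in $s$. Therefore
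\begin{equation}\label{start}
s\,\tau(B)\le F_\zeta(0,t)-F_\zeta(\infty,t)\le C_K .
\end{equation}

For $k\ge0$, put $\lambda_k=\frac12-2^{-k-2}$, $b_k=(B-\lambda_k)_+$ and $p_k=\tau(1_{(\lambda_k,1]}(B))$. A $1$-Lipschitz real function does not increase Hilbert--Schmidt distances between Hermitian matrices, so $\mathcal E(b_k)\le8m/\rho$. Let $b_{k,N}$ be the orthogonal projection of $b_k$ onto the elements of bandwidth $N$, where $1\le N\le q^{4/3}$. We have
$$\|b_{k,N}\|_2^2\le\|b_k\|_1\|b_{k,N}\|,\qquad\|b_k\|_1\le p_k^{1/2}\|b_k\|_2 .$$
Lemma \ref{band.lem} now yields
\begin{equation}\label{balance}
\|b_k\|_2^2\le\|b_{k,N}\|_2^2+\frac{\mathcal E(b_k)}{N^2}\le KN^{3/2}p_k\|b_k\|_2^2+\frac{8m}{\rho N^2}.
\end{equation}

By \eqref{start}, $p_k\le p_0\le4C_K/s$, so $2Kp_k\le1$ for large $s$. As long as $p_k\ge q^{-2}$, we may take $N=(2Kp_k)^{-2/3}$ in \eqref{balance} and absorb the first term on the right. This gives
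$$p_{k+1}\le4^{k+3}\|b_k\|_2^2\le A_0\,4^kp_k^{4/3},\qquad A_0=A_0(m,K,\rho).$$
Choose $s_0$ so large that $A_0p_0^{1/3}\le1/64$. By induction, $p_k\le64^{-k}p_0$ until $p_k$ falls below $q^{-2}$, which must therefore happen. Since $\lambda_k<1/2$ for all $k$,
$$\tau\big(1_{[0,e^{-s}]}(|f_t|)\big)=\tau\big(1_{[1/2,1]}(B)\big)\le q^{-2}.$$
Thus the set $\Omega$ of phases $\phi$ at which $f_t(\phi)$ has a singular value $\sigma\le e^{-s}$ has measure at most $d/q^2\le1/q$.

Finally,
$$F_\zeta(2s,t)-F_\zeta(\infty,t)=\tfrac12\tau\log\big(1+e^{-4s}|f_t|^{-2}\big).$$
The phases outside $\Omega$ contribute at most $e^{-2s}$. On $\Omega$ the integrand is at most $C-d^{-1}\log|\det f_t(\phi)|$. By \eqref{logL2} and the Cauchy--Schwarz inequality, these phases contribute at most $C_Kq^{-1/2}$. Passing from $t$ to $0$ costs at most $4m\rho$ by Lemma \ref{comm.lem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational.thm}]
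The image of $x^ky^lz^n$ in $\mathcal A_\zeta$ has trace $\zeta^n$ if $k=l=0$, and trace zero otherwise. So for each fixed element of $\CC\Gamma$, the mean of these traces over $\mu_q$ is the von Neumann trace once $q$ is large. By polynomial approximation,
$$\frac1q\sum_{\zeta\in\mu_q}F_\zeta(s,0)\longrightarrow\Phi(s):=\frac12\int_{[0,\infty)}\log(\sigma^2+e^{-2s})\,d\nu_f(\sigma).$$
Omitting the finitely many zeros of $c$ does not change this limit.

At the other points of $\mu_q$, \eqref{Lbounds} gives
$$0\le F_\zeta(2s,0)-L(\zeta)\le C+\big|\log|c(\zeta)|\big|.$$
The right side is uniformly integrable as $q$ varies. Indeed, for each root $\alpha$ of $c$, the nearest point of $\mu_q\setminus\{\alpha\}$ is controlled by \eqref{baker}, and the other points by the spacing of $\mu_q$. The proportion of $\zeta$ that fail the hypotheses of Lemma \ref{small.lem} is small if $K$ is large, uniformly for large $q$.

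Given $\eta>0$, choose $K$ large, then $\rho$ small, and then any sufficiently large $s$. We conclude that all limit points of the means of $L$ lie in $[\Phi(2s)-\eta,\Phi(2s)]$. These means are bounded below, so $\Phi$ is bounded below. Hence $\nu_f$ has no atom at zero, and $\Phi(s)$ decreases to the finite number $\log\Det f$. The theorem follows.
\end{proof}

\section{Determinant approximation}\label{approx.sec}

In this section, we replace the integrals $L(\zeta)$ by sums over roots of unity and obtain the following result.

\begin{thm}\label{main.thm}
Let $f$ be any matrix over $\ZZ\Gamma$. Then \eqref{main.eq} holds in regimes {\rm (I)} and {\rm (II)}.
\end{thm}

For the untwisted subgroups, some growth of $r$ is necessary.

\begin{ex}\label{failure.ex}{\rm
Let $f=x+2(1-y)$. Then
$$D_\zeta(X,Y)=2^d(1-Y)-(-1)^dX,$$
so $\log\Det f=\log2$ by \eqref{Lbounds} and Theorem \ref{rational.thm}. Fix $r$, let $q$ be prime and take $\Lambda=\Lambda(q,r;0,0)$. For $\zeta\ne1$, the variable $Y$ is uniform in $\mu_r$. We have $\ell_f=0$ when $Y=1$, and $\ell_f=\log2+O(1/q)$ otherwise. Hence
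$$\frac{\log\det' f_\Lambda}{[\Gamma:\Lambda]}\longrightarrow\Big(1-\frac1r\Big)\log2 .$$}
\end{ex}

The proof of Theorem \ref{main.thm} needs a lower bound for the factors in \eqref{edge}.

\begin{lem}\label{depth.lem}
Let $0\ne g\in\ZZ[y^{\pm1},z^{\pm1}]$. For $\zeta\in\mu_d^*$ and a multiple $M$ of $d$, let $\Delta_g(\zeta,M)$ be the largest value of $\log^+(1/|g(v,\zeta)|)$ over $v\in\mu_M$ with $g(v,\zeta)\ne0$. As $d\to\infty$, the mean of $\Delta_g(\zeta,M)/M$ over $\mu_d^*$ tends to zero, uniformly in $M$.
\end{lem}

\begin{proof}
Each nonzero $g(v,\zeta)$ is an algebraic integer of degree at most $M$ with bounded conjugates. So $\Delta_g\le CM$, and it is enough to prove that $\Delta_g=o(M)$ outside an arbitrarily small proportion of $\mu_d^*$.

Suppose first that $M\ge d^6$. For large $d$, the leading coefficient of $g(\cdot,\zeta)$ has modulus at least $C^{-d}$, and its roots have degree at most $Cd$ and bounded height. By \eqref{baker}, $\Delta_g\le Cd^5\log M=o(M)$.

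Suppose now that $M\le d^6$. We treat each irreducible factor $g_1$ of $g$ over $\overline\QQ$ separately. A binomial factor $y^az^b-\alpha$ contributes $O(\log M)$ by \eqref{baker}. Let $g_1$ not be a binomial. Away from finitely many $\theta\in[0,1]$, the nonzero roots of $g_1(\cdot,e(\theta))$ are simple and have the form $e(\psi(\theta))$, with $\psi$ analytic and complex valued.

No branch $\psi$ is a polynomial. Otherwise all integer translates of the entire function $e(\psi)$ would solve the same algebraic equation, and two of them would coincide. Then $\psi$ would be affine with rational slope, and $g_1$ would be a binomial.

After discarding finitely many intervals of arbitrarily small total length, we are left with finitely many compact intervals on which every branch is analytic and $\psi^{(7)}\ne0$. Since $\mu_d^*$ equidistributes, only a small proportion of it has been discarded. Suppose that $p/d$ lies in a remaining interval and that $|g_1(v,e(p/d))|\le e^{-\sqrt M}$ for some $v\in\mu_M$. Then some branch satisfies
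\begin{equation}\label{close}
|\psi(p/d)-n/M|=O(e^{-\sqrt M})\quad\text{for some }n\in\ZZ .
\end{equation}

Assume that one branch satisfies \eqref{close} at eight integers $p_0<\dots<p_7\le p_0+d^{1/30}$. The seventh divided difference of the corresponding values $n_k/M$ at the nodes $p_k/d$ is then $\psi^{(7)}(p_0/d)/7!+o(1)$. So it is bounded and nonzero. It is also an integer multiple of
$$\frac{d^7}{M\prod_{k<l}(p_l-p_k)}\ge d^{1-28/30},$$
which is impossible for large $d$. Thus \eqref{close} has $O(d^{29/30})=o(\#\mu_d^*)$ solutions $p$. At all the other remaining $\zeta$, the factor $g_1$ contributes at most $\sqrt M$.
\end{proof}

\begin{prop}\label{sampling.prop}
Let $0\ne f\in\ZZ\Gamma$. Suppose that $d\to\infty$ and $\operatorname{lcm}(d,N)/N^2\to0$. Then the mean of $\ell_f$ over $\mu_d^*\times\mu_N^2$ is at least the mean of $L$ over $\mu_d^*$ minus $o(1)$.
\end{prop}

\begin{proof}
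Take $d$ so large that $c$ has no zero in $\mu_d^*$. For $\omega=(\zeta,X,Y)$ put
$$\delta(\omega)=\log^+\big(\|D_\zeta\|/|D_\zeta(X,Y)|\big).$$
By \eqref{Lbounds}, $\ell_f(\omega)\ge L(\zeta)-(C+\delta(\omega))/d$ whenever $\delta(\omega)$ is finite. We shall find a Galois-stable set $E$ of proportion $o(1)$ such that
\begin{equation}\label{goal}
\sum_{\omega\notin E}\delta(\omega)=o\big(d\,N^2\,\#\mu_d^*\big).
\end{equation}
This suffices, because $\sum_E\ell_f\ge0$ by Lemma \ref{galois.lem} and $L\le C$.

\smallskip
{\em Step 1: the very small values lie on a curve.} Fix $\zeta$, and let $Z$ be the set of $(X,Y)\in\mu_N^2$ with $\delta>C_1N$, where $C_1$ is a large constant. Apply Lemma \ref{poly.lem}(ii). Each of the at most $CN$ deleted points that is not in $Z$ contributes at most $C_1N$. Hence
\begin{equation}\label{offZ}
\sum_{\mu_N^2\setminus Z}\delta\le CN^2 .
\end{equation}

The vectors $(X^kY^l)_{|k|,|l|\le m}$ with $(X,Y)\in Z$ do not span $\CC^{(2m+1)^2}$. If they did, some $(2m+1)^2$ of them would have a nonzero determinant. This determinant is an algebraic integer of degree at most $N$ with bounded conjugates, so its modulus is at least $C^{-N}$. Cramer's rule would then give $\|D_\zeta\|\le C^Ne^{-C_1N}\|D_\zeta\|$, with $C$ independent of $C_1$. This is false for large $C_1$.

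So $Z$ lies in the zero set of a nonzero Laurent polynomial with exponents in $[-m,m]^2$. By Proposition \ref{bs.prop}, $Z$ is covered by at most $C$ points, which we {\em mark}, and at most $C$ curves $X^aY^b=\xi$. The primitive vectors $(a,b)$ come from a finite set that depends only on $m$.

\smallskip
{\em Step 2: the curves.} Consider one such curve that meets $\mu_N^2$. Choose generators $x'$ and $y'=x^ay^b$ of $\Gamma$ with $y'x'=zx'y'$. In $\pi_\omega$, the elements $x'^d$ and $y'^d$ act by scalars $X'$ and $Y'$. On the points of $\mu_N^2$ that lie on the curve, $Y'=\pm\xi$ is constant and $X'$ runs through a coset of $\mu_N$. Apply \eqref{edge} in the new generators. The restriction of $D_\zeta$ to the curve is a Laurent polynomial in $X'$ with bounded exponents, and one of its coefficients is
\begin{equation}\label{edge2}
\pm\prod_{v^d=Y'}g(v,\zeta).
\end{equation}
Here $g$ belongs to a finite set of nonzero integral polynomials determined by $f$, and every $v$ lies in $\mu_M$ with $M=2dN$.

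Suppose that \eqref{edge2} vanishes. Apply Proposition \ref{bs.prop} to the fixed polynomial $g$. For large $d$, the zero $(v,\zeta)$ must satisfy one of finitely many relations $v^k\zeta^l=\xi_0$, with $k\ne0$ and $\xi_0$ a root of unity. Then $Y'^k=\xi_0^d$, so $\xi$ has bounded order. We call such a curve {\em special}.

Suppose that \eqref{edge2} does not vanish. Apply Lemma \ref{poly.lem}(ii) to $g(\cdot,\zeta)$ on the coset $\{v:v^d=Y'\}$, and bound the deleted terms by $\Delta_g$. This gives
$$\sum_{v^d=Y'}\log^+\frac1{|g(v,\zeta)|}\le Cd+d\,\gamma_g(\zeta)+C\Delta_g(\zeta,M),$$
where $\gamma_g(\zeta)=\log^+(1/\|g(\cdot,\zeta)\|)$. Now apply Lemma \ref{poly.lem}(ii) in the variable $X'$, mark the deleted points, and use \eqref{size}. The sum of $\delta$ over the unmarked points of the curve is at most
\begin{equation}\label{oncurve}
CN\big(d+d\,\gamma_g(\zeta)+\Delta_g(\zeta,M)\big).
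\end{equation}
The mean of $\gamma_g$ over $\mu_d^*$ is bounded, because the leading coefficient of $g(\cdot,\zeta)$ is a nonzero algebraic integer with bounded conjugates. By Lemma \ref{depth.lem}, the mean of \eqref{oncurve} is $O(dN)+o(dN^2)$. Since $N\to\infty$, this is $o(dN^2)$.

\smallskip
{\em Step 3: the exceptional set.} Let $E$ be the union of the Galois orbits of all marked triples and of all triples on special curves. There are at most $C\,\#\mu_d^*$ marked triples, and each orbit has at most $\operatorname{lcm}(d,N)$ elements. The special curves and their conjugates belong to a fixed finite family, and each has at most $N$ points in $\mu_N^2$. So $E$ has proportion at most
$$C\operatorname{lcm}(d,N)/N^2+C/N=o(1).$$
The estimates \eqref{offZ} and \eqref{oncurve} give \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
In both regimes $\Lambda\to\infty$ uniformly in $(i,j)$. In view of \eqref{upper}, it suffices to show that the expectation \eqref{plancherel} converges to $\log\Det f$, and that this number is finite.

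First let $0\ne f\in\ZZ\Gamma$. The divisors $d$ below any fixed bound contribute $O(1/q)$ to \eqref{plancherel}, by Lemma \ref{galois.lem}. For the other divisors we use \eqref{lcm} and Proposition \ref{sampling.prop}. With Theorem \ref{rational.thm}, this shows that the lower limit of \eqref{plancherel} is at least $\log\Det f$. By \eqref{upper}, the expectation converges to that number.

Note also that the Galois-stable set $\{\omega:\det\pi_\omega(f)=0\}$ has weight $o(1)$ in \eqref{plancherel}, by \eqref{size} and Lemma \ref{poly.lem}(ii). By Lemma \ref{galois.lem}, finitely many such sets can be ignored in \eqref{plancherel}, for any matrix.

The ring $\ZZ\Gamma$ is a Noetherian domain, so it has a division ring of fractions. Call a square matrix {\em nonsingular} if it is invertible over this division ring. By the Ore condition, a nonsingular $f$ can be made triangular by permuting rows and by multiplying on the left with triangular matrices over $\ZZ\Gamma$ that have nonzero diagonal entries. So $f$ is injective on $\ell^2$, and there are nonzero $a_k,b_k\in\ZZ\Gamma$ with
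\begin{equation}\label{ore}
|\det\pi_\omega(f)|\prod_k|\det\pi_\omega(b_k)|=\prod_k|\det\pi_\omega(a_k)|\quad\text{for all }\omega .
\end{equation}
The same identity holds for $\Det$, by its product and block triangular formulas for weak isomorphisms \cite[Theorem 3.14]{luck02}. The scalar case therefore implies the nonsingular case.

Finally, let $f$ be arbitrary and put $h=f^*f$. If $h$ is nonsingular, we are done. Otherwise choose a matrix $b$ over $\ZZ\Gamma$ whose columns form a basis of the kernel of $h$ over the division ring. By positivity, $b^*b$ and $h+bb^*$ are nonsingular. In every unitary representation in which both are injective, the closure of the range of $b$ is the kernel of $h$. Hence
$$2\ell_f=\ell_{h+bb^*}-\ell_{b^*b}$$
outside the sets that we may ignore, and the same identity holds for $\log\Det$. This reduces the theorem to the nonsingular case.
\end{proof}

\section{Periodic components and torsion growth}\label{periodic.sec}

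In this section, we show that kernels contribute nothing to the growth rates, and we draw two conclusions.

\begin{thm}\label{periodic.thm}
Let $f$ be an $n\times n$ matrix over $\ZZ\Gamma$ that is injective on $\ell^2(\Gamma)^n$, for instance a nonzero element of $\ZZ\Gamma$. Then \eqref{periodic} holds. Moreover, in regimes {\rm (I)} and {\rm (II)},
$$\EE\,\Big|\frac{\log P_\Lambda(f)}{[\Gamma:\Lambda]}-h(\alpha_f)\Big|\longrightarrow0 .$$
\end{thm}

Let $(\mathcal C_*,\partial_*)$ be a finite chain complex of finitely generated free based $\ZZ\Gamma$-modules, such as the cellular complex of a $\Gamma$-covering of a finite CW complex. It is {\em $L^2$-acyclic} if its Laplacians $\partial_k^*\partial_k+\partial_{k+1}\partial_{k+1}^*$ are injective on $\ell^2$. Its $L^2$-torsion is then
$$\rho^{(2)}(\mathcal C)=-\sum_k(-1)^k\log\Det\partial_k .$$
Write $\mathcal C_\Lambda$ for the complex of $\Lambda$-coinvariants.

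\begin{thm}\label{torsion.thm}
If $\mathcal C$ is $L^2$-acyclic, then in regimes {\rm (I)} and {\rm (II)},
$$\EE\,\Big|\sum_k(-1)^k\frac{\log\#\tors H_k(\mathcal C_\Lambda)}{[\Gamma:\Lambda]}-\rho^{(2)}(\mathcal C)\Big|\longrightarrow0 .$$
\end{thm}

For a rational subspace $W\subset\RR^p$, let $\vol W\ge1$ be the covolume of $W\cap\ZZ^p$ in $W$. Recall that $\vol W=\vol W^\perp$, and that the orthogonal projection of $\ZZ^p$ onto $W$ is the dual lattice of $W\cap\ZZ^p$. Comparing covolumes gives
\begin{equation}\label{dettors}
{\det}'A=\#\tors(\operatorname{coker}A)\cdot\vol(\ker A)\cdot\vol(\operatorname{im}A)
\end{equation}
for every integer matrix $A$. Here the kernel and the image are taken over $\RR$.

\begin{lem}\label{volume.lem}
Let $f$ be as in Theorem \ref{periodic.thm}. In both regimes,
$$\EE\log\vol(\ker f_\Lambda)=o([\Gamma:\Lambda]).$$
\end{lem}

\begin{proof}
We use two elementary bounds. First, if $K$ times the orthogonal projection onto $W$ is integral, then
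\begin{equation}\label{vol1}
(\vol W)^2\le K^{\dim W},
\end{equation}
since the left side is the index of $W\cap\ZZ^p$ in its dual. Second, if $W\supset\ker A$, then $A(W\cap\ZZ^p)$ has covolume at least one, and so
\begin{equation}\label{vol2}
\vol(\ker A)\le\vol W\cdot\max(1,\|A\|)^{\dim W}.
\end{equation}

Put $G=\Gamma/\Lambda$. Since $f$ is injective, it is nonsingular. By \eqref{ore}, \eqref{size} and Lemma \ref{poly.lem}(ii), there is a finite Galois-stable set $Z_0$ such that, for $\zeta\notin Z_0$ and every $N$, the matrix $\pi_\omega(f)$ is singular at no more than $CN$ points of $\mu_N^2$.

Let $W_0\subset(\RR G)^n$ be the sum of the isotypic components with $\zeta\in Z_0$. Let $W_1$ be the sum of the other isotypic components on which $f$ is singular. These spaces are rational and orthogonal, and their sum contains $\ker f_\Lambda$. The projection onto $W_0$ lies in the group algebra of a cyclic group of order $q$, so \eqref{vol1} applies to it with $K=q$. It applies to $W_1$ with $K=\#G$. By \eqref{vol2},
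$$\log\vol(\ker f_\Lambda)\le C\dim W_0\,\log q+C\dim W_1\,\log\#G .$$

We have $\dim W_0\le C\,\#G/q$. In regime (I), $\dim W_1\le C\,\#G/r$, and eventually $q\le r^2$. In regime (II), $\EE\dim W_1\le C\,\#G/(qr)$. Since $\#G=q^3r^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic.thm}]
The group of $\Lambda$-fixed points is dual to the module of $\Lambda$-coinvariants. Its number of components is therefore the order of the torsion subgroup of that module. The involution converts rows into columns, and an integer matrix and its transpose have the same elementary divisors. Hence $P_\Lambda(f)=\#\tors(\operatorname{coker}f_\Lambda)$, and \eqref{dettors} reads
$${\det}'f_\Lambda=P_\Lambda(f)\,\vol(\ker f_\Lambda)\,\vol(\ker f_\Lambda^*).$$
By \eqref{upper} and \eqref{entropy}, the left side of \eqref{periodic} is at most $h(\alpha_f)$. Theorem \ref{main.thm} and Lemma \ref{volume.lem}, applied to $f$ and $f^*$, give convergence in both regimes. In particular, the upper bound is attained along the chain $\Lambda(2^k,2^k;0,0)$.
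\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion.thm}]
Let $\mathcal Z_k$, $\mathcal B_k$ and $\mathcal H_k$ be the spaces of real cycles, boundaries and harmonic chains of $\mathcal C_\Lambda$, and put $R_k=\vol\mathcal Z_k/\vol\mathcal B_k$. By \eqref{dettors},
$$-\sum_k(-1)^k\log{\det}'(\partial_k)_\Lambda=\sum_k(-1)^k\big(\log\#\tors H_k(\mathcal C_\Lambda)-\log R_k\big).$$
The number $R_k$ is the covolume of the projection of the integral cycles onto $\mathcal H_k$. This projection contains the lattice of integral harmonic chains and is contained in its dual. Hence $|\log R_k|\le\log\vol\mathcal H_k$. Now apply Lemma \ref{volume.lem} to the Laplacians and Theorem \ref{main.thm} to the boundary maps.
\end{proof}

\end{document}
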